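# Optimal constants in Serre's hard-sphere collision estimate, and an extension to convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ identical hard spheres in $\mathbb R^n$, Serre proved that the sums of $|v'-v|$ and of $|v\wedge v'|$ over all velocity jumps are $O(N^2)$, with an unspecified constant depending on $n$. We find the optimal constant for each sum and every $N$. These constants are $\frac2{\sqrt3}N\sqrt{N^2-1}$ for all $n\ge1$ and $N\cot\frac{\pi}{2N}$ for all $n\ge2$. We extend both estimates to unequal masses and radii. We also extend the first to arbitrary rotating convex bodies, answering a question of Saint-Raymond. Finally, we obtain the optimal rate of momentum exchange on flat tori and an interior estimate in arbitrary containers.

## 1. Setting, previous results, and new results

### Setting

Consider $N\ge2$ particles with masses $m_i$, centres of mass $y_i(t)\in\mathbb R^n$ and velocities $v_i(t)$. Time runs over an open interval $I$, possibly unbounded, and velocities are constant between collisions. As in [1], collisions are binary, and each compact subinterval of $I$ contains finitely many of them.

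A collision between $i$ and $j$ has an impulse
$$q=m_i(v_i'-v_i)=-m_j(v_j'-v_j)\ne0 .$$
It produces two *kinks*, one on each trajectory. For spheres, $q$ is a positive multiple of $y_i-y_j$.

Let $E$ be the total kinetic energy, including rotation. When energy is not conserved, let $E$ be any upper bound for it. Put
$$M=\sum m_i,\qquad w=\frac1M\sum m_iv_i,\qquad \bar v^2=\frac{2E}M,\qquad \sigma^2=\bar v^2-|w|^2,$$
$$\mathcal L=\sum_{\rm kinks}|v'-v|,\qquad \mathcal A=\sum_{\rm kinks}|v\wedge v'| .$$
Thus $\mathcal L$ is the total length of the hodographs, and $\mathcal A$ is twice the area they sweep. Equal masses are normalized to $1$.

### Previous results

Elastic spheres in $\mathbb R^n$ collide finitely often (Vaserstein [5], Illner [6]). Identical ones collide at most $(32N^{3/2})^{N^2}$ times (Burago–Ferleger–Kononenko [7]). The number of collisions can be exponential in $N$ (Burago–Ivanov [8] for $n\ge3$, Qiu [9] for $n=2$). Nevertheless, Serre [1] proved that identical elastic spheres satisfy
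$$\bar v\,\mathcal L+\mathcal A\le c_nN^2\bar v^2,\qquad\text{and hence}\qquad \mathcal L\le c_nN^2\sigma. \tag{1}$$
He also gave an example with $\mathcal L=N^2\sigma$, so the exponent $2$ cannot be lowered. His preprint [2] bounds a weaker functional for inelastic spheres. To my knowledge, (1) is the best previously known bound for $\mathcal L$ and $\mathcal A$.

Two questions are posed in [1].

- The first concerns tori and containers. Serre later obtained estimates for spheres of radius $a$ in a periodic box [3] and in a $C^3$ domain [4]. Both require $Na$ to be sufficiently small compared with a length scale of the domain.
- The second, due to Saint-Raymond, asks what can be said about rigid convex bodies. I know of no earlier bound on $\mathcal L$ in that case.

### New results

**Theorem 1 (optimal constants).** *Consider $N$ identical elastic spheres in $\mathbb R^n$.*

**(a)** *One has*
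$$\mathcal L\le\frac2{\sqrt3}\,N\sqrt{N^2-1}\;\sigma .$$
*If $\sigma>0$, equality holds exactly when the following conditions are met. In the centre-of-mass frame all centres move on one line. Their initial velocities, in order along the line, form a decreasing arithmetic progression. The interval $I$ contains all the $\binom N2$ ensuing collisions.*

**(b)** *For every $\mu\ge0$,*
$$\sum_{\rm kinks}\sqrt{\mu^2|v'-v|^2+|v\wedge v'|^2}\le N\cot\Big(\frac\pi{2N}\Big)(\mu^2+\bar v^2). \tag{2}$$
*In particular $\mathcal A\le N\cot(\frac\pi{2N})\,\bar v^2$. This constant is optimal for every $N\ge2$ and $n\ge2$.*

**(c)** *In every dimension,*
$$\bar v\,\mathcal L+\mathcal A\le\frac{3\sqrt3}{\pi}N^2\bar v^2 .$$
*Here $3\sqrt3/\pi<1.66$. For $n\ge2$, no constant below $3/2$ works for all $N$.*

**Theorem 2 (general particles).** *Put $Z=\frac2{\sqrt3}\sqrt{M(M^3-\sum m_i^3)}$. Collisions need not be elastic. In each sum, $i$ denotes the particle that has the kink.*

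**(a)** *Spheres of arbitrary masses and radii satisfy*
$$\sum_{\rm kinks}m_i^2|v'-v|\le Z\sigma,\qquad \sum_{\rm kinks}m_i^2|v\wedge v'|\le\frac2\pi M^2\bar v^2 .$$

**(b)** *Let the particles be rigid convex bodies, free to rotate. Suppose body $i$ contains the ball $B(y_i,r_i)$ and lies in the closed ball $\bar B(y_i,R_i)$. Suppose collisions are frictionless, meaning that the impulse is repulsive and normal to a hyperplane separating the two touching bodies. Then*
$$\sum_{\rm kinks}r_im_i|v'-v|\le \Big(\max_i\frac{R_i}{m_i}\Big)Z\sigma .$$
*In particular, for equal masses and common values $r,R$,*
$$\mathcal L\le\frac Rr\cdot\frac2{\sqrt3}\,N\sqrt{N^2-1}\;\sigma. \tag{3}$$

By (3), at most $RN^2/(\sqrt3\,r\epsilon)$ collisions have $|v'-v|\ge\epsilon\sigma$. So Serre's conclusion that only $O(N^2)$ collisions are significant holds for all convex shapes. A jump of angular momentum about $y_i$ is at most $R|q|$, so the spins are controlled too.

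**Theorem 3 (confined motion).** *Let $I$ have finite length $T$.*

**(a)** *Let $N$ identical spheres of diameter $d$ move on $\mathbb R^n/\Lambda$, where the shortest nonzero vector of the lattice $\Lambda$ has length $L>Nd$. Then*
$$\mathcal L\le \frac{N^2\sigma\,(2\sigma T+\sqrt2\,L)}{L-Nd}.$$
*The rate $2N^2\sigma^2/(L-Nd)$ is attained as $T\to\infty$, for all such $N,d,\Lambda$.*

**(b)** *Let bodies as in (3) move in an arbitrary open set $\Omega$. Allow arbitrary impulses, locally finite in time, on bodies touching $\partial\Omega$, with the energy staying at most $E$. If $K\subset\Omega$ and $h=\operatorname{dist}(K,\partial\Omega)>2NR$, then*
$$\sum_{\text{kinks with }y_i\in K}|v'-v|\le \frac{2R}r\,N(N-1)\,\bar v\Big(1+\frac{\bar vT}{h-2NR}\Big).$$
*Even for elastic spheres, no bound independent of the radius holds under the weaker assumption $h>\theta NR$, for any $\theta<1$.*

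Part (b) complements [4]. The estimate there includes wall collisions, but requires spheres, specular reflection and a $C^3$ boundary.

The proofs do not use compensated integrability. The main new tools are Lemma 4 and Proposition 5.

## 2. A bounded virial multiplier

On $(\mathbb R^n)^N$ use the inner product $\langle x,x'\rangle=\sum m_i\,x_i\cdot x_i'$, with norm $\|\cdot\|$. Then $\|v\|^2\le M\bar v^2$ and $\|v-w\|^2\le M\sigma^2$.

Let $X(t)\in(\mathbb R^n)^N$ be locally Lipschitz, and let $s<t$ be non-collision times. At a collision, $\langle X,v\rangle$ jumps by $(X_i-X_j)\cdot q$. Hence
$$\sum_{\text{collisions in }(s,t)}(X_i-X_j)\cdot q+\int_s^t\langle\dot X,v\rangle=\big[\langle X,v\rangle\big]_s^t. \tag{4}$$

The choice $X=y$ is the classical virial identity (compare [5, 6]), but this $X$ is unbounded. We construct a bounded monotone substitute that has the same differences on nearby pairs. Maximizing a quadratic expression over cluster decompositions is an idea from $N$-body scattering (Graf [10], Dereziński [11]). Here it is combined with a projection and with cubic weights, which produce the optimal constant.

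**Lemma 4.** *Fix $\delta>0$. Put $d_{ij}=\delta(m_i+m_j)/2$ and $\rho^2=(M^3-\sum m_i^3)/12$. There is a map $\Pi$ of $(\mathbb R^n)^N$ into itself such that $u=\Pi(y)$ and $u'=\Pi(y')$ satisfy the following for all $y,y'$ and $i\ne j$.*

1. $\langle u-u',y-y'\rangle\ge\|u-u'\|^2$. *In particular, $\Pi$ is $1$-Lipschitz.*
2. $\sum m_iu_i=0$ *and* $\|u\|\le\delta\rho$.
3. *If $|y_i-y_j|\le d_{ij}$, then $u_i-u_j=y_i-y_j$.*
4. *If $|y_i-y_j|\ge d_{ij}$, then $(u_i-u_j)\cdot(y_i-y_j)\ge d_{ij}|y_i-y_j|$.*

*Proof.* For nonempty $A\subset[N]=\{1,\dots,N\}$, write
$$m_A=\sum_{i\in A}m_i,\qquad u_A=\frac1{m_A}\sum_{i\in A}m_iu_i,\qquad g_A(u)=m_A|u_A|^2+\frac{\delta^2m_A^3}{12}.$$
For a partition $P$ of $[N]$, let $G_P=\sum_{A\in P}g_A$, and let $P(i)$ be the block containing $i$. Define
$$\mathcal C=\Big\{u:\ u_{[N]}=0,\quad G_P(u)\le\frac{\delta^2M^3}{12}\ \text{ for every partition }P\Big\}.$$
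This set is closed and convex, and it contains $0$. Let $\Pi$ be the nearest-point projection onto $\mathcal C$. Property 1 holds for every projection onto a closed convex set. Property 2 follows from the constraint for the partition into singletons.

Fix $u=\Pi(y)$, and call $P$ *tight* if its constraint is an equality at $u$. On the subspace $\{u_{[N]}=0\}$, the one-block constraint is an identity, and all other constraints are strict at $0$. The Karush–Kuhn–Tucker theorem therefore applies in this subspace. It gives
$$y_i-y_{[N]}-u_i=\sum_{P\text{ tight}}\lambda_P\,u_{P(i)},\qquad\lambda_P\ge0. \tag{5}$$

For disjoint $A,B$, direct calculation gives
$$g_A+g_B-g_{A\cup B}=\frac{m_Am_B}{m_A+m_B}\Big(|u_A-u_B|^2-\frac{\delta^2(m_A+m_B)^2}4\Big). \tag{6}$$

A tight $P$ maximizes $G_P(u)$ over all partitions. Merging two of its blocks $A\neq B$ cannot increase this value, so (6) gives
$$|u_A-u_B|\ge\frac\delta2(m_A+m_B). \tag{7}$$
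Splitting an element $i$ off its block $A$ cannot increase it either. Thus $|u_i-u_{A\setminus\{i\}}|\le\delta m_A/2$ when $|A|\geq 2$. Multiplying by $(m_A-m_i)/m_A$ gives
$$|u_i-u_A|\le\frac\delta2(m_A-m_i), \tag{8}$$
which also holds when $A=\{i\}$.

Put $p=u_i-u_j$. Suppose that $A=P(i)$ and $B=P(j)$ are distinct blocks of a tight partition. By (7) and (8),
$$p\cdot(u_A-u_B)\ge|u_A-u_B|\big(|u_A-u_B|-|u_i-u_A|-|u_j-u_B|\big)\ge d_{ij}|u_A-u_B| .$$
If $A=B$, the two outer terms vanish. Hence (5) and the triangle inequality yield
$$y_i-y_j=p+z,\qquad p\cdot z\ge d_{ij}|z|,\qquad\text{where } z=\sum_P\lambda_P\,(u_{P(i)}-u_{P(j)}).$$

If $z=0$, properties 3 and 4 are immediate. If $z\ne0$, then $|p|\ge d_{ij}$ and $|p+z|>d_{ij}$, so property 3 is vacuous. Moreover,
$$p\cdot(p+z)\ge d_{ij}(|p|+|z|)\ge d_{ij}|p+z|,$$
which is property 4. ∎

Now take $X=u=\Pi(y(t))$ in (4). Property 1 gives $\langle\dot u,v\rangle\ge\|\dot u\|^2$ almost everywhere. Property 2 gives $|\langle u,v\rangle|=|\langle u,v-w\rangle|\le\delta\rho\sqrt M\sigma$. Since $Z=4\rho\sqrt M$, we obtain
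$$\sum_{\text{collisions in }(s,t)}(u_i-u_j)\cdot q+\int_s^t\|\dot u\|^2\le\big[\langle u,v-w\rangle\big]_s^t\le\frac\delta2Z\sigma. \tag{9}$$

## 3. The length estimates

### Spheres

Let the radii be $a_i$. Choose $\delta$ so that $d_{ij}\le a_i+a_j$ for all pairs. By property 4, each collision contributes at least $\frac\delta2(m_i+m_j)|q|$ to (9). Letting $(s,t)$ exhaust $I$ gives
$$\sum_{\rm kinks}m_i^2|v'-v|=\sum_{\rm collisions}(m_i+m_j)|q|\le Z\sigma .$$
This is the first inequality of Theorem 2(a). For unit masses it is the inequality of Theorem 1(a).

### Convex bodies

Take $\delta=2\max_i(R_i/m_i)$. At contact, $|y_i-y_j|\le R_i+R_j\le d_{ij}$. So $u_i-u_j=y_i-y_j$ by property 3.

The separating hyperplane normal to $q$ also separates the two inscribed balls. Therefore
$$(y_i-y_j)\cdot q\ge(r_i+r_j)|q|. \tag{10}$$
Inserting this in (9) proves Theorem 2(b). ∎

The order $N^2$ in (3) is attained for every shape that is symmetric about its centre of mass. Indeed, non-rotating copies moving along the line of a longest diameter behave exactly like collinear spheres.

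### Equality in Theorem 1(a)

Let $d$ be the diameter. For collinear spheres, subtract $i\,d$ from the coordinate of the $i$-th sphere. The motion becomes that of $N$ free points, relabelled whenever they cross.

If the initial velocities are $\frac{N+1}2-i$, every pair of points crosses once. Then
$$\mathcal L=2\sum_{i<j}(j-i)=\frac{N^3-N}3,\qquad\sigma^2=\frac{N^2-1}{12},$$
which gives equality. Scaling and Galilean invariance cover all the motions described in the theorem.

Conversely, assume equality with $\sigma>0$, and take $\delta=d$. Every collision then has $u_i-u_j=y_i-y_j$. Since $\mathcal L<\infty$, the velocity has limits $v^-,v^+$ at the two ends of $I$. Letting $(s,t)$ exhaust $I$ in (9) shows that $u$ is constant. Equality in the Cauchy–Schwarz inequality then gives
$$\|u\|^2=\frac{d^2(N^3-N)}{12},\qquad v^\pm-w=\pm cu\quad\text{with } c>0 .$$

Join $i$ and $j$ by an edge if they collide at some time. Along each edge, $|u_i-u_j|=d$. Each connected component $A$ of this graph conserves its momentum, so $cu_A=-cu_A$, that is, $u_A=0$.

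Number the $k$ vertices of $A$ so that every initial segment is connected. The graph distances from the $j$-th vertex to its predecessors, in increasing order, are at most $1,2,\dots,j-1$. Hence
$$\sum_{i\in A}|u_i|^2=\frac1k\sum_{\substack{i<j\\ i,j\in A}}|u_i-u_j|^2\le\frac{d^2}k\sum_{1\le i<j\le k}(j-i)^2=\frac{d^2(k^3-k)}{12}.$$

Comparison with $\|u\|^2$ shows that there is only one component and that this inequality is an equality. In particular, two of the $u_i$ are at distance $(N-1)d$. The $u_i$ therefore form a straight chain. After relabelling, $u_i=d\,(i-\frac{N+1}2)\,e$ for a unit vector $e$.

Thus all impulses, and all the vectors $v_i^--w$, are parallel to $e$. The component of $y_{i+1}-y_i$ orthogonal to $e$ is then constant, and it vanishes when these two spheres collide. So the motion is collinear in the centre-of-mass frame. The initial velocities $v^-=w-cu$ form a decreasing arithmetic progression. Their order is reversed in $v^+$, so all $\binom N2$ collisions occur in $I$. This proves Theorem 1(a). ∎

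## 4. The area estimates

Serre's mass-momentum tensor is supported on a graph. We regard this graph as an electrical network with vector-valued currents, and prove an isoperimetric inequality for such networks.

**Proposition 5.** *Let $\Gamma$ be a finite connected graph with $k\ge2$ vertices of degree one (terminals), all other vertices having degree three (nodes). Orient its edges. Suppose each edge carries a current*
$$f_e=c_e\big(Y(e^+)-Y(e^-)\big)\in\mathbb R^p,\qquad c_e>0,$$
*where $Y$ is a function on the vertices. Suppose the net inflow is zero at each node, and equals $b_1,\dots,b_k$ at the terminals.*

*At a node $x$, put $\alpha_x(f)=|f_e\wedge f_{e'}|$, where $e,e'$ are any two of its three edges. Then*
$$\sum_x\alpha_x(f)\le\frac12\cot\Big(\frac\pi k\Big)\sum_l|b_l|^2,\qquad \sum_x\alpha_x(f)\le\frac1{2\pi}\Big(\sum_l|b_l|\Big)^2. \tag{11}$$

By conservation of current, $\alpha_x$ does not depend on the choice of $e,e'$.

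*Proof.* **Step 1: reduction to trees.** For a spanning tree $S$, let $f^S$ be the unique flow supported on $S$ with the same net inflows as $f$. We claim that there are weights $\pi_S\ge0$, with sum $1$, such that
$$f_e\wedge f_{e'}=\sum_S\pi_S\,f^S_e\wedge f^S_{e'}\qquad\text{for all } e,e'. \tag{12}$$
The corresponding formula for $f_e$ itself is Kirchhoff's. Its extension to minors is also known; see Kassel–Lévy [12]. We include a proof.

Choose a root vertex and normalize $Y$ to vanish there. Let $B$ be the incidence matrix with the root row deleted, and let $C=\operatorname{diag}(c_e)$. View the potentials, currents and net inflows as matrices $Y,f,b$ with $p$ columns, omitting the root rows of $Y$ and $b$. Then $f=CB^\top Y$ and $Bf=b$, so
$$f=CB^\top(BCB^\top)^{-1}b .$$
A maximal square submatrix $B_S$ is invertible exactly when $S$ is a spanning tree. In that case $f^S=B_S^{-1}b$ on $S$.

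Let $H$ be any matrix with $p$ rows and with columns indexed by the edges. The Cauchy–Binet formula gives
$$\det\big((B+bH)CB^\top\big)=\sum_S\det(B_S+bH_S)\,\det B_S\prod_{e\in S}c_e .$$
Divide by $\det(BCB^\top)$ and use $\det(\mathrm{Id}+UV)=\det(\mathrm{Id}+VU)$. This yields
$$\det(\mathrm{Id}_p+Hf)=\sum_S\pi_S\det(\mathrm{Id}_p+Hf^S),\qquad \pi_S=\frac{(\det B_S)^2\prod_{e\in S}c_e}{\det(BCB^\top)} .$$

Taking $H=0$ shows that $\sum\pi_S=1$. Now let the only nonzero entries of $H$ be $H_{\beta e}=s$ and $H_{\gamma e'}=t$, with $\beta\ne\gamma$. The coefficient of $st$ on the left is $f_e^\beta f_{e'}^\gamma-f_e^\gamma f_{e'}^\beta$. Comparing these coefficients proves (12).

By the triangle inequality,
$$\sum_x\alpha_x(f)\le\sum_S\pi_S\sum_x\alpha_x(f^S).$$
It therefore suffices to prove (11) for a flow on a tree.

**Step 2: unfolding a tree.** A leaf that is not a terminal carries no current, so delete such leaves repeatedly. Then suppress the vertices of degree two. Neither operation changes $\sum\alpha_x$. We are left with a tree whose $k$ leaves are the terminals and whose other vertices have degree three.

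We claim that there is a closed plane polygon with side lengths $|b_1|,\dots,|b_k|$, in some order, and with signed area $\frac12\sum\alpha_x$. It may be degenerate or self-intersecting.

For $k=2$, take a segment traversed back and forth. For $k\ge3$, some node is adjacent to two terminals, say those with inflows $b_1,b_2$. Delete these two terminals. The node becomes a terminal with inflow $b_1+b_2$, and induction gives a polygon for the smaller tree.

Replace the corresponding side, of length $|b_1+b_2|$, by two sides of lengths $|b_1|$ and $|b_2|$, placing the new vertex to the right of the old oriented side. The signed area increases by the area of a triangle with these three side lengths. That area is $\frac12|b_1\wedge b_2|$, which proves the claim.

**Step 3: plane inequalities.** Let $F$ be the signed area of the polygon. The classical isoperimetric inequality $4\pi F\le(\text{perimeter})^2$ holds for signed area. It gives the second bound in (11).

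The first bound is the discrete Wirtinger inequality (compare [13]). Write the vertices as $z_l=\sum_{j=0}^{k-1}\hat z_je^{2\pi \mathrm{i}jl/k}\in\mathbb C$. Then
$$2F=k\sum_j|\hat z_j|^2\sin\frac{2\pi j}k,\qquad\sum_l|b_l|^2=4k\sum_j|\hat z_j|^2\sin^2\frac{\pi j}k .$$
Since $\sin\frac{2\pi j}k\le2\cot(\frac\pi k)\sin^2\frac{\pi j}k$ for $0\le j<k$, the bound follows. ∎

### Application to spheres

Fix non-collision times $s<t$. Take as nodes the kinks in $(s,t)$, and as terminals the $2N$ endpoints of the trajectories. Give the vertex of particle $i$ at time $\tau$ the potential $Y=(\mu\tau,y_i(\tau))\in\mathbb R^{1+n}$. There are two kinds of edges.

- A free flight of duration $\Delta\tau$ is oriented forward in time. It carries the current $m_i(\mu,v_i)$ and has conductance $c_e=m_i/\Delta\tau$.
- A collision is oriented from the kink of $j$ to the kink of $i$. It carries the current $(0,q)$ and has conductance $c_e=|q|/|y_i-y_j|$. These edges are Serre's "collitons".

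Current is conserved at each kink, and there
$$\alpha_x=m_i^2\,|(\mu,v)\wedge(\mu,v')|=m_i^2\sqrt{\mu^2|v'-v|^2+|v\wedge v'|^2}.$$
Each connected component has between $2$ and $2N$ terminals. Summing (11) over the components shows that both bounds hold for the whole graph with $k=2N$.

For unit masses, $\sum|b_l|^2\le2N(\mu^2+\bar v^2)$, which gives (2). For general masses and $\mu=0$, we have $\sum|b_l|\le2M\bar v$, which completes the proof of Theorem 2(a). In both cases we finally let $(s,t)$ exhaust $I$.

### Optimality in Theorem 1(b)

Let $n\ge2$ and $\theta_i=(i-\frac12)\pi/N$. Give the spheres the initial velocities $v_i=\cos\theta_i\,e_1+\sin\theta_i\,e_2$, so that $\bar v=1$.

Choose $x_1<\dots<x_N$ so that the $\binom N2$ crossing times of the lines $\tau\mapsto x_i+\tau\cos\theta_i$ are distinct. Fix a bounded $\tau$-interval that starts at $0$ and contains all these times in its interior. Write
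$$y_i(t)=i\,d\,e_1+\varepsilon\,\xi_i(t/\varepsilon),\qquad\xi_i(0)=x_ie_1 .$$
For small $\varepsilon$, only consecutive spheres can touch during this interval. The path $\xi$ is a billiard trajectory in the domain
$$(\xi_{i+1}-\xi_i)\cdot e_1+\frac\varepsilon{2d}|\xi_{i+1}-\xi_i|^2\ge0,\qquad1\le i<N .$$

At $\varepsilon=0$, the $e_2$-velocities are constant, and the $e_1$-coordinates perform the one-dimensional motion. Every reflection is transversal and involves a single wall. By the implicit function theorem, the same sequence of collisions occurs for small $\varepsilon$, and all velocities converge as $\varepsilon\to0$.

In the limit motion, the $e_1$-velocity of sphere $i$ goes from $\cos\theta_i$ to $\cos\theta_{N+1-i}=-\cos\theta_i$. By momentum balance, the total impulse between spheres $k$ and $k+1$ is
$$J_k=2\sum_{i\le k}\cos\theta_i=\frac{\sin(k\pi/N)}{\sin(\pi/2N)},\qquad J_0=J_N=0 .$$
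At a kink of sphere $i$ we have $|v\wedge v'|=\sin\theta_i\,|v'-v|$. Therefore
$$\mathcal A\longrightarrow\sum_i(J_{i-1}+J_i)\sin\theta_i=2\cot\Big(\frac\pi{2N}\Big)\sum_i\sin^2\theta_i=N\cot\frac\pi{2N}.$$

The construction is stable under small perturbations of the initial data. The data can thus be chosen in the full-measure set on which the dynamics is global [14]. ∎

### Proof of Theorem 1(c)

Take $\mu^2=\bar v^2/2$. By the Cauchy–Schwarz inequality,
$$\bar v|v'-v|+|v\wedge v'|\le\sqrt3\,\sqrt{\mu^2|v'-v|^2+|v\wedge v'|^2}.$$
Summing, and using (2) together with $\cot x\le1/x$, gives the upper bound.

For the lower bound, take an extremal motion of part (a) with mean velocity $w$ orthogonal to its line. Choose $|w|=\bar v/2$, so that $\sigma=\sqrt3\,\bar v/2$. Then $\mathcal A=|w|\mathcal L$, and
$$\bar v\mathcal L+\mathcal A=\tfrac32N\sqrt{N^2-1}\,\bar v^2 .\qquad ∎$$

## 5. Confined motion

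### Proof of Theorem 3(a)

We use a pair multiplier of interaction Morawetz type (compare [15]). For $x\notin\Lambda$, define
$$b(x)=\sum_{\gamma\in\Lambda}\Big(\frac L2-|x-\gamma|\Big)_+\frac{x-\gamma}{|x-\gamma|}.$$
At most one term is nonzero. The field $b$ is odd, periodic and locally Lipschitz off $\Lambda$, and $|b|\le L/2$.

The point $x+b(x)$ is the point nearest to $x$ in the closed set $\{\operatorname{dist}(\cdot,\Lambda)\ge L/2\}$. A nearest-point map onto any set is monotone, as one sees by adding the two inequalities that express minimality. Hence
$$\big(b(x)-b(x')\big)\cdot(x-x')\ge-|x-x'|^2. \tag{13}$$

Take $X_i=\sum_{j\ne i}b(y_i-y_j)$. Since $\sum_{i<j}|v_i-v_j|^2\le N^2\sigma^2$, we have
$$\langle\dot X,v\rangle\ge-N^2\sigma^2,\qquad|\langle X,v\rangle|\le\frac L2\sum_{i<j}|v_i-v_j|\le\frac{LN^2\sigma}{2\sqrt2}.$$

At a collision, choose lifts with $y_i-y_j=d\omega$ and $q=|q|\omega$. Applying (13) for each of the other $N-2$ particles gives
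$$(X_i-X_j)\cdot\omega\ge2\Big(\frac L2-d\Big)-(N-2)d=L-Nd .$$
Now (4) yields
$$\tfrac12(L-Nd)\,\mathcal L\le N^2\sigma^2T+\frac{LN^2\sigma}{\sqrt2},$$
which is the stated bound.

For optimality, let elastic spheres move along a shortest closed geodesic. Distinct lifts of this geodesic are at least $\sqrt3L/2>d$ apart, so the motion is one-dimensional. It reduces to that of $N$ free points on a circle of length $L-Nd$. Points with velocities $v_i,v_j$ meet at the rate $|v_i-v_j|/(L-Nd)$, and each meeting adds $2|v_i-v_j|$ to $\mathcal L$. Thus $\mathcal L/T\to2N^2\sigma^2/(L-Nd)$. ∎

### Proof of Theorem 3(b)

We use a variant of $\Pi$ that is easier to localize. It comes from sum-of-norms clustering [16]. Let $z=z(y)$ be the minimizer of
$$\frac12\|y-z\|^2+R\sum_{i<j}|z_i-z_j|,$$
and put $u=y-z$. The optimality conditions read
$$u_i=R\sum_{j\ne i}a_{ij},\qquad a_{ij}=-a_{ji}\in\partial|\cdot|\,(z_i-z_j).$$
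In particular $|u_i|\le D:=(N-1)R$.

Suppose $z_i\ne z_j$, and let $e$ be the unit vector along $z_i-z_j$. Then $a_{ij}=e$. Monotonicity of the subdifferential gives $(a_{ik}-a_{jk})\cdot e\ge0$ for $k\ne i,j$. Hence $(u_i-u_j)\cdot e\ge2R$, and so $|y_i-y_j|>2R$. It follows that
$$z_i=z_j\quad\text{whenever bodies $i$ and $j$ touch.} \tag{14}$$

Choose a cutoff $\chi:\mathbb R^n\to[0,1]$ that equals $1$ where $\operatorname{dist}(\cdot,K)\le D$ and $0$ where $\operatorname{dist}(\cdot,K)\ge h-R-D$. It can be taken $\ell$-Lipschitz with $\ell=1/(h-2NR)$. Set
$$\chi_i=\chi(z_i),\qquad X_i=\chi_iu_i .$$
We claim that for any two configurations $y,y'$, with $\Delta$ denoting increments,
$$\langle\Delta X,\Delta y\rangle\ge-2D\ell\,\|\Delta y\|^2. \tag{15}$$

If $a\in\partial|\cdot|(x)$ and $a'\in\partial|\cdot|(x')$, then $|x|a=x$, $|x'|a'=x'$ and $|a'|\le1$. This gives $|x|\,|a'-a|\le2|x'-x|$. Consequently,
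$$|\chi_i-\chi_j|\,|\Delta a_{ij}|\le2\ell\,|\Delta z_i-\Delta z_j| .$$
Also $\Delta a_{ij}\cdot(\Delta z_i-\Delta z_j)\ge0$ by monotonicity. Therefore
$$\begin{aligned}\sum_i\chi_i\,\Delta u_i\cdot\Delta z_i&=R\sum_{i<j}\Delta a_{ij}\cdot\Big[\tfrac{\chi_i+\chi_j}2(\Delta z_i-\Delta z_j)+\tfrac{\chi_i-\chi_j}2(\Delta z_i+\Delta z_j)\Big]\\&\ge-R\ell\sum_{i<j}|\Delta z_i-\Delta z_j|\,|\Delta z_i+\Delta z_j|\ \ge\ -D\ell\,\|\Delta z\|^2 .\end{aligned}$$

The same calculation with $\chi\equiv1$ gives $\langle\Delta u,\Delta z\rangle\ge0$. So $\|\Delta z\|\le\|\Delta y\|$ and $\|\Delta u\|\le\|\Delta y\|$, and $X$ is Lipschitz.

Now write $\Delta X_i=\chi_i\Delta u_i+(\Delta\chi_i)u_i'$. Since $\Delta y=\Delta z+\Delta u$, the first term contributes at least $-D\ell\|\Delta y\|^2$ to $\langle\Delta X,\Delta y\rangle$. So does the second, because $|\Delta\chi_i|\le\ell|\Delta z_i|$ and $|u_i'|\le D$. This proves (15).

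A body touching the wall has $X_i=0$, so wall impulses do not affect (4). By (14) and (10), a collision between two bodies contributes
$$(X_i-X_j)\cdot q=\chi_i\,(y_i-y_j)\cdot q\ge2r\chi_i|q|\ge0 .$$
Moreover, $\chi_i=\chi_j=1$ if either centre lies in $K$. Since $|\langle X,v\rangle|\le DN\bar v$, (4) and (15) give
$$r\sum_{\text{kinks with }y_i\in K}|v'-v|\le2DN\bar v+2D\ell N\bar v^2T .$$
This is the stated bound.

For the last assertion, let $\Omega$ be the unit ball, and let $K$ be the concentric closed ball of radius $\eta$, where $0<\eta<\min(1,1-\theta)$. Fix an odd $N\ge3$. Let $N$ elastic spheres of radius $R$ move along a diameter with unit speeds and specular reflection, and put $\varepsilon=2-2NR>0$. Then $h=1-\eta>\theta NR$.

The motion reduces to that of $N$ free points bouncing in a segment of length $\varepsilon$. In time $T$, the left wall supplies the total impulse $NT/\varepsilon+O(N)$. By momentum balance, the middle sphere receives the same impulse from its left neighbour, up to $O(N)$. For small $\varepsilon$ its centre stays in $K$. So the sum is unbounded as $\varepsilon\to0$, with $\Omega,K,N,\bar v,T$ fixed. ∎

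## 6. What remains open

The optimal constants for $\mathcal L$ and $\mathcal A$ are determined separately. For the combination $\bar v\mathcal L+\mathcal A$ with $n\geq2$, the best constant is only located in $[3/2,\,3\sqrt3/\pi]$. For non-spherical bodies, I have not proved an $O(N^2)$ bound on $\mathcal A$, and I do not know whether the factor $R/r$ in (3) is optimal.
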